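\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Fire-Size Distribution and the Limits of Universality in the
One-Dimensional Self-Organized Critical Forest-Fire Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional forest-fire model in which the fire jumps
over holes of at most $k$ sites. We derive the steady-state size
distribution of fires in closed form and prove that it is asymptotically
exact for every size up to the cutoff, apart from a power of a logarithm in
the range of validity. The error bound is uniform in $k$, so that $k$ may
diverge at any speed at the critical point. Large fires of $m$ trees have a
weight proportional to $(1-m^{-1/(k+1)})/m$, which crosses over from $1/m$
to $(\ln m)/m$. We also bound the forest density with explicit constants.
Contrary to an earlier prediction, the density law and the range of the
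cluster-size law depend on $k$.
\end{abstract}
\maketitle

\section{Introduction}
\label{s1}

The sandpile of Bak, Tang, and Wiesenfeld \cite{btw} made {\em
self-organized criticality} (SOC) a paradigm for slowly driven systems whose
avalanches follow power laws. The forest-fire model of Drossel and Schwabl
\cite{ds} is a nonconservative example. Trees grow at rate $p$, lightning
strikes them at rate $f$, and the critical point is approached as
$f/p\to0$. For one dimension, Drossel, Clar, and Schwabl \cite{dcs1} found
that the number of forest clusters of $s$ trees per site is
\begin{equation}
n(s)\simeq\frac{1-\rho}{(s+1)(s+2)} \label{old}
\end{equation}
up to a cutoff $s_{\max}\approx(p/f)/\ln(p/f)$, and that the forest density
$\rho$ obeys $\rho/(1-\rho)\simeq\ln(p/f)$.

The same authors then asked whether these laws are {\em universal}
\cite{dcs2}. They let the fire cross holes of up to $k$ sites and argued
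that fires of $m$ trees keep a weight $\propto1/m$. They also concluded
that Eq.~(\ref{old}), its cutoff, and the density law are unaffected. Their
argument is for fixed $k$, gives no amplitude, and does not control the
fires that burn only part of a string of sites.

The rigorous results known to us for this model concern $k=0$. Van den Berg
and J\'arai \cite{bj} proved that $1-\rho$ is of order $1/\ln(p/f)$, and that
Eq.~(\ref{old}) needs correction at sizes of order $s_{\max}$. Brouwer and
Pennanen \cite{bp} proved Eq.~(\ref{old}) up to constant factors for
$s\le s_{\max}^{1/3}$. Bressaud and Fournier \cite{bf1,bf2} constructed a
scaling limit for times of order $\ln(p/f)/p$, which controls sums over
windows $(p/f)^a\le s\le(p/f)^b$ but not individual sizes. Fires that cross
holes have also been studied with ignition at the origin only \cite{cmv},
and numerically with a wind-driven rule \cite{hkr}.

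In this paper we prove an exact asymptotic formula for the size distribution
of fires, Eq.~(\ref{main}). It holds for each individual size, up to the
cutoff divided by a power of a logarithm, and uniformly in $k$.
Section~\ref{s2} defines the model. In Sec.~\ref{s3} we determine the
structure of the steady state and bound its density. In Sec.~\ref{s4} we
calculate the size distribution of fires, using an estimate that is proved
in Sec.~\ref{s5}. In Sec.~\ref{s6} we show that Eq.~(\ref{old}) breaks down
already at $s\approx(p/f)^{1/(k+1)}$. Section~\ref{s7} contains a summary.

\section{The model}
\label{s2}

Each site of a ring of $L$ sites is empty or carries a tree. Put $r=k+1$.
Two trees are {\em linked} if their distance is at most $r$, and a {\em
group} is a maximal set of trees connected by links. A {\em forest cluster}
is a maximal string of adjacent trees. As in Refs.~\cite{bj,bp,bf1}, time is
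continuous and burning is instantaneous. With $1/p$ as the unit of time, the
rules are
\begin{itemize}
\item empty site $\longrightarrow$ tree, at rate $1$;
\item each tree is struck at rate $f$, and its whole group
$\longrightarrow$ empty sites.
\end{itemize}
This finite Markov chain has a unique steady state. The natural parameters
are
\begin{equation}
\delta=f/r,\qquad \Lambda=\ln(1/\delta),\qquad t_*=\Lambda/r .
\end{equation}
We assume throughout that $f\le1/2$, that $L\ge r\delta^{-2}$, and that
$\delta$ is below a sufficiently small absolute constant. Note that
$r\le1/\delta$ and $ft_*=\delta\Lambda$. Except in Sec.~\ref{s6}, where $k$
is fixed, the positive constants $c,C$ and those implied by $O(\cdot)$ are
absolute, and $o(1)$ refers to $\delta\to0$, uniformly in $k$, $f$, and $L$.
All estimates therefore persist as $L\to\infty$.

Let $\nu(m)$ be the mean number of groups of $m$ trees per site. A fire
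destroys $m$ trees with probability $F(m)=m\nu(m)/\rho$. The balance of
growth and burning \cite{ds} reads
\begin{equation}
1-\rho=f\sum_m m^2\nu(m). \label{balance}
\end{equation}

A {\em block} is a string of $r$ sites, and a {\em gap} is a string of $r$
empty sites. The {\em hull} of a group is the string from its first to its
last tree (the whole ring if there is no gap), and these two trees are its
{\em ends}. Its {\em envelope} consists of all sites within distance $r$ of
its trees. The hull and the ends of a fire are those of the burnt group. The
envelope of that group is the {\em scar} of the fire, and it is completely
empty just after the fire. A fire {\em covers} a string that lies in its
hull. Fires occur at rate $f\rho$ per site, so a given site is an end of a
fire at rate at most $2f\rho$.

Growth is generated by {\em seeds}, which fall on each site at rate 1 and
have no effect on occupied sites. A string is {\em closed} over a time span
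if some $r$ consecutive sites of it receive no seed in that span, and {\em
open} otherwise. An empty string keeps a gap throughout a following span over
which it is closed. A string that is open over a span and loses no tree in
it ends up without a gap, and its trees then belong to one group. For $\ell$
blocks and a span of length $t$,
\begin{equation}
P(\text{closed})\le(1+\ell rt)\,e^{-rt},\qquad
P(\text{open})\le\exp(-\ell e^{-rt}). \label{open}
\end{equation}
The first bound holds because the leftmost seedless run starts at the
boundary or follows a seeded site. The second uses the $\ell$ disjoint
blocks. Similar bounds appear in Ref.~\cite{cmv}.

\section{Analytic solution for the ages and the density}
\label{s3}

The {\em age} of a site is the time since it last lay in a scar. Let $J$ be
the rate at which a given site lies in a scar. In this section we show that
the sites are independent once their ages are given, and we deduce
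\begin{gather}
\max\Big(\frac12,\,1-\frac1{t_*}\Big)-o(1)\le\frac{\rho}{(1-\rho)\,t_*}
\le\frac{3+\sqrt5}{2}+o(1), \label{density}\\
\frac1{11}\le Jt_*\le1+o(1),\qquad
\frac{J}{1-\rho}\to1\ \text{ if }t_*\to\infty . \label{J}
\end{gather}
Conditioning on ages was used for the mean-field forest fire by Crane,
R\'ath, and Yeo \cite{cry}. We adapt their idea to the lattice.

{\em Independence.} Start from the empty ring with all ages zero, and
condition on the time of each fire and the trees it burns. Between fires,
the unnormalized conditional weights evolve by growth and by a loss at rate
$f$ per tree. Both act on each site separately. A site that was empty a time
$t$ ago has weight $e^{-t}$ for being empty and $(e^{-ft}-e^{-t})/(1-f)$ for
being occupied. A fire burning a given set $G$ occurs at rate $f|G|$ if $G$
is occupied and the rest of its envelope is empty, and at rate zero
otherwise. This condition involves only the sites of the scar, which are
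then all empty. By induction over the fires, the conditional distribution
is a product, in which a site of age $t$ is empty with probability
\begin{equation}
q(t)=\frac{1-f}{e^{(1-f)t}-f}. \label{q}
\end{equation}
It depends on the fires only through the ages. The process of configurations
and ages returns to its initial state whenever a scar fills the ring, and
these returns have finite mean spacing. The steady state is therefore a limit
of time averages in total variation, and it inherits the product property.

We write $u=1-q$ and $h=-\ln q$. Then
\begin{equation}
h'=1-fu\in[\tfrac12,1],\qquad u\le h\le t,\qquad t-h\le ft^2/2 . \label{h}
\end{equation}

{\em Upper bound on the density.} Define $t_1$ by $h(t_1)=t_*$. Then
$q(t_1)^r=\delta$ and $t_*\le t_1\le(1+2\delta\Lambda)t_*$. Call a site, or a
tree on it, {\em old} if the age exceeds $t_1$. Let $N$ be the number of
groups that contain an old tree. If two consecutive old trees belong to
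different groups, then either a site between them is not old, or the first
tree is followed by $r$ empty old sites. The sites that are not old form the
union of the scars of the last $t_1$ time units. The product property thus
gives
\[
\langle N\rangle\le1+L\rho\,(ft_1+\delta).
\]
Let $S$ be a set of old trees with $\langle|S|\rangle=L\rho'$. Its trees burn
at the total rate $f\sum_G|G|\,|G\cap S|\ge f|S|^2/N$, where the sum runs
over groups. By the Cauchy--Schwarz inequality, their mean burning rate per
site is at least
\begin{equation}
\frac{fL\rho'^2}{\langle N\rangle}\ge
\frac{\rho'^2}{\rho(t_1+1/r)+1/(fL)}=[1-o(1)]\,\frac{\rho'^2}{\rho t_*} .
\label{cs}
\end{equation}
The last step assumes $\rho\ge1/(2r)$; otherwise the upper bound in
Eq.~(\ref{density}) is trivial.

Take for $S$ all old trees. Every other tree has grown during the last $t_1$
time units, so $\rho'\ge\rho-(1-\rho)t_1$. The total burning rate per site is
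$1-\rho$. With $X=\rho/[(1-\rho)t_*]$, Eq.~(\ref{cs}) shows that either
$X\le1+o(1)$ or $[X-1-o(1)]^2\le[1+o(1)]X$. This proves the upper bound in
Eq.~(\ref{density}). In particular $\rho\le3t_*$.

{\em Distribution of the ages.} Let $g_n(t)\,dt$ be the probability that $n$
given consecutive sites have a common age in $[t,t+dt]$. By stationarity,
$g_n(t)$ is the rate of scars that contain this string and are followed by a
time $t$ in which no scar meets it. Hence $g_n(t)$ is nonincreasing in $n$
and $t$, and $g_1(0)=J$. Since $g_1\le J$, $\int g_1\,dt=1$, and
$q(t)\le e^{-t/2}$,
\[
1-\rho=\int_0^\infty g_1q\,dt\le J\int_0^{1/J}e^{-t/2}dt\le\frac1{1+1/(4J)} ,
\]
where we used $y/(1-e^{-y})\ge1+y/2$. Thus $J\ge1/(4Xt_*)\ge1/(11t_*)$.

Now consider a string of $\ell$ blocks. Fires with an end within distance
$r$ of it occur at a rate at most $\gamma=2f\rho(\ell+2)r$. Every other fire
whose scar meets the string covers it, so covering fires have a rate between
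$J-\gamma$ and $J$. A covering fire fails to contribute to $g_{\ell r}(t)$
only if the next scar meeting the string comes within time $t$. That next
fire either has an end nearby, which accounts for a rate at most $\gamma$, or
it covers the string. The latter requires the string to be open over the
span of length $t$ after the first fire. Therefore
\[
J-g_{\ell r}(t)\le4f\rho(\ell+2)r+J\exp(-\ell e^{-rt}).
\]
The bounds on $\rho$ and $J$ give $f\rho r\le33J\delta\Lambda^2$. For
$t\le t_*$ and $1\le m\le1/\delta$, choose
$\ell=m+2+\lceil\Lambda e^{rt}\rceil$. Equation~(\ref{h}) gives
$e^{rt}\le e\,q^{-r}$ for these $t$, and we obtain
\begin{equation}
J\ge g_n(t)\ge J\big[1-C\delta\Lambda^3\big(m+q(t)^{-r}\big)\big]
\quad\text{for }n\le(m+2)r . \label{g}
\end{equation}
For $t>t_*$ the right-hand side is negative, so Eq.~(\ref{g}) holds for all
$t$.

{\em Lower bound on the density.} By Eq.~(\ref{g}), $g_1=[1-o(1)]J$ on
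$[0,t_2]$, where $t_2=(\Lambda-4\ln\Lambda)/r$. Hence $Jt_*\le1+o(1)$. On the
same interval $h'=1-o(1)$, and $h_2=h(t_2)=[1-o(1)]t_*$. Since $u/q$
increases with the age,
\[
\frac\rho{1-\rho}\ge\frac{\int_0^{t_2}g_1u\,dt}{\int_0^{t_2}g_1q\,dt}
=[1+o(1)]\Big(\frac{h_2}{1-e^{-h_2}}-1\Big).
\]
The last bracket is at least $\max(h_2/2,h_2-1)$, which completes
Eq.~(\ref{density}). If $t_*\to\infty$, the ages above $t_2$ contribute
$o(J)$ to $\int g_1q\,dt$ and the others contribute $[1+o(1)]J$. This
completes Eq.~(\ref{J}).

Equation~(\ref{density}) shows that the critical density equals 1 if and
only if $k+1\ll\ln(1/f)$. It tends to 0 if $k\gg\ln(1/f)$. For fixed $k$,
the ratio $\rho/(1-\rho)$ lies asymptotically between 1 and $2.62$ times
$\ln(1/f)/(k+1)$. The $k$-independent law $\rho/(1-\rho)\simeq\ln(1/f)$ of
Ref.~\cite{dcs2} is thus excluded for every $k\ge2$.

\section{Universality of the fire-size distribution}
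\label{s4}

We now prove our main result: for all $k\ge0$ and all
$1\le m\le\delta^{-1}\Lambda^{-150}$,
\begin{equation}
F(m)=\frac{J}{\rho\,r\,(m+1)}
\Big[1-\prod_{i=2}^{m+1}\frac{ri}{ri+1}\Big]
\big[1+O(\delta m\Lambda^{147})\big]. \label{main}
\end{equation}
The relative error tends to zero uniformly in this range. We have not tried
to optimize the power of $\Lambda$.

Call a group {\em pure} if all sites of its envelope have the same age, and
{\em mixed} otherwise, and write $\nu=\nu_{\rm pure}+\nu_{\rm mix}$. If all
sites had age $t$, each tree would be followed by a gap with probability
$z=q(t)^r$, independently of the preceding trees. A given site would then be
the first tree of a group of $m$ trees with probability
$uz^2(1-z)^{m-1}$. In the steady state, each configuration contributing to
this probability is weighted with $g_n(t)\,dt$, where $n\le(m+2)r$ is the
length of its envelope. We use Eq.~(\ref{g}) and change variables from $t$
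to $z$. Here $|dt/dz|=1/[rz(1-fu)]$, and
$1\le(1-fu)^{-1}\le1+2\delta/z$ because $fu\le fh=\delta\ln(1/z)$. Hence
\[
\nu_{\rm pure}(m)=\frac Jr\int_0^1(1-z^{1/r})\,z(1-z)^{m-1}
\big[1+O\big(\delta\Lambda^3(m+z^{-1})\big)\big]dz .
\]
In terms of the beta function,
\[
I_\alpha=\int_0^1(1-z^{1/r})z^\alpha(1-z)^{m-1}dz
=B(\alpha+1,m)\Big[1-\prod_{i=\alpha+1}^{\alpha+m}\frac{ri}{ri+1}\Big].
\]
Each factor of the product for $\alpha=0$ is at least the square of the
corresponding factor for $\alpha=1$. Thus $I_0\le2(m+1)I_1$, and
\begin{equation}
\nu_{\rm pure}(m)=\frac{J}{r\,m(m+1)}
\Big[1-\prod_{i=2}^{m+1}\frac{ri}{ri+1}\Big]
\big[1+O(\delta m\Lambda^3)\big]. \label{pure}
\end{equation}
The first bracket is at least $1/(2r+1)$, so
$\nu_{\rm pure}(m)\ge c/(\Lambda rm^2)$. In Sec.~\ref{s5} we prove
\begin{equation}
\nu_{\rm mix}(m)\le\frac{\delta\Lambda^{146}}{rm}
\quad\text{for }m\le\delta^{-1}\Lambda^{-150}. \label{mix}
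\end{equation}
Together these estimates give Eq.~(\ref{main}).

For $k=0$ the product telescopes and we recover Eq.~(\ref{old}). For general
$k$, its logarithm is $-[\ln m+O(1)]/r$. Uniformly in $k$, we therefore have
\begin{equation}
F(m)\simeq\frac J{\rho r}\;\frac{1-m^{-1/r}}{m}
\quad\text{for }1\ll m\le\delta^{-1}\Lambda^{-150}. \label{large}
\end{equation}
For fixed $k$ this is $(1-\rho)/[(k+1)m]$. It proves the exponent 1 predicted
in Ref.~\cite{dcs2} and fixes the amplitude. The product in Eq.~(\ref{main})
then decays as $\Gamma(2+1/r)\,m^{-1/r}$, so the leading correction has the
nonuniversal exponent $1/(k+1)$. For $k\gg\ln m$ we find instead
$F(m)\propto(\ln m)/m$. If $k\gg\ln(1/f)$, this second law fills the entire
range of Eq.~(\ref{large}).

The range is optimal up to the logarithmic factor. Suppose that the leading
term of Eq.~(\ref{main}) were correct within a factor 2 for all $m\le m_0$,
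with $m_0\ge\delta^{-1/2}$. Then
$\sum m^2\nu(m)\ge c\,m_0\min(1,t_*)/\Lambda$. Since
$1-\rho\le C\min(1,1/t_*)$, Eq.~(\ref{balance}) gives
$m_0\le C\Lambda/(ft_*)=C/\delta$. The cutoff of the fire-size law is thus
$(k+1)/f$, up to logarithms, for every $k$.

\section{Groups of mixed age}
\label{s5}

In this section we prove Eq.~(\ref{mix}). A simple count shows that mixed
groups are rare. The main task is to show that they cannot accumulate at
particular sizes.

{\em Total number.} If a group is mixed, the last scar that met its envelope
has a boundary site in that envelope. The scars of the last $2t_*$ time
units have at most $4f\rho t_*$ boundary sites per site on average, and each
site lies in at most two envelopes. If the last scar is earlier, the first
tree of the group is preceded by $r$ empty sites of age above $2t_*$. By the
product property this has probability at most $\rho\delta$. Hence
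\begin{equation}
\sum_{m\le1/\delta}\nu_{\rm mix}(m)\le9\rho\delta\Lambda\le27\delta\Lambda^2/r .
\label{total}
\end{equation}
This proves Eq.~(\ref{mix}) for $m\le\Lambda^{80}$.

For larger $m$ we need to know that long strings are regularly burnt as a
whole. Put
\[
\xi=\lceil\delta^{-1}\Lambda^{-3}\rceil,\qquad
D=\lceil\Lambda^{23}\rceil,\qquad T=D/r .
\]
We claim that, for any initial configuration and any string $W$ of at most
$\xi-2$ blocks,
\begin{equation}
P(\text{no fire covers }W\text{ within time }T)\le\delta^{10}. \label{sweep}
\end{equation}
Call a string of $\xi$ blocks a {\em part}. Let $R$ consist of a central part
$W_0$, which contains $W$ away from its outermost blocks, and two flanks
$Z_\pm$ of 21 parts each. We first reduce the number of trees in $R$. We then
build a firebreak in each flank and let $W_0$ burn between them. The
firebreaks follow the barrier construction of Bressaud and Fournier
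\cite{bf1}.

{\em Reducing the number of trees.} Put $M=1/(ft_*)$ and $\theta=10t_*$. Let
$v(t)$ be the mean number of initial trees of $R$ that still stand at time
$t$. The mean number of other trees in $R$ is at most $|R|t$.

Let $t\ge\theta$. By Eq.~(\ref{open}), $R$ is open over $(t-\theta,t]$ except
with probability $\delta^8$. If it is open, any gap between two consecutive
surviving initial trees contains a site that burnt during this span. That
fire was ignited between the two trees, because neither has burnt. As
$|R|\le\delta^{-2}$, the mean number of groups containing surviving initial
trees is at most $2+f\theta[v(t-\theta)+|R|t]$. The argument of
Eq.~(\ref{cs}) gives
\[
-v'(t)\ge\frac{f\,v(t)^2}{2+f\theta\,[v(t-\theta)+|R|t]} .
\]
Suppose that $v_0=v(t-\theta)\ge M+|R|(t+\theta)$. On $[t,t+\theta]$ the
denominator is then at most $22v_0/M$. Either $v(t+\theta)\le v_0/2$, or $v$
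decreases by at least $10v_0/88$ on this interval. In both cases
$v(t+\theta)\le8v_0/9$. Iterating up to time $T_1=400\Lambda t_*$, we get
$v(T_1)\le M+|R|T_1\le CM$. With probability at least $1/2$, the string $R$
therefore holds at most $CM$ trees at time $T_1$.

In the next two steps we restart the clock and measure time in units of
$t_*$. We generate lightning by Poisson marks of rate $f$ on every site. A
mark is {\em live} if its site was occupied at the start or has received a
seed since then. Other marks have no effect. With probability $1-o(1)$, at
most $M$ seeds fall on $R$ up to time $2.4$. Given such seeds, the live marks
in this period form a Poisson process of mean $O(1)$. A set of at least
$c\xi$ seeded sites, observed during a later period of length at least
$0.01$, contributes at least $c\Lambda^{-2}$ to this mean. Consequently,
\begin{quote}
$(*)$ with conditional probability at least $c\Lambda^{-6}$, there is exactly
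one mark in each of three prescribed disjoint windows of this kind, and no
other live mark.
\end{quote}

{\em A firebreak.} Take an empty string of seven parts $P_1,\dots,P_7$. Divide
$P_2$ and $P_6$ into pieces of $\lceil\delta^{-0.85}\rceil$ blocks, ignoring
any remainder. Call a piece good if it is open over $(0,0.9]$ and closed over
$(0.9,1.7]$. By Eq.~(\ref{open}), with probability $1-o(1)$:
\begin{itemize}
\item $P_1,P_3,P_5,P_7$ are closed over $(0,0.91]$;
\item at least half of the pieces of $P_2$ and of $P_6$ are good;
\item $P_4$ is open over $(0,1.6]$ and closed over $(1.6,2.5]$.
\end{itemize}
An open string has a seeded site in each block, so $(*)$ applies to the
following three marks. Two fall during $[0.9,0.91]$, in good pieces of $P_2$
and of $P_6$, on sites seeded before $0.9$. The third falls in $P_4$ during
$[1.6,1.7]$, on a site seeded before $1.6$.

Up to time $0.91$, the gaps in the odd parts isolate the even parts. The first
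two marks therefore empty their pieces, and each of these pieces keeps a gap
until $1.7$. Thus $P_4$ is undisturbed until the third mark empties it, and
it then keeps a gap until $2.5$. Whatever happens outside, no fire crosses
the string up to time $2.4$, and no fire ignited in it leaves it. This {\em
firebreak event} depends only on the seeds and marks in the string, and its
probability is at least $c\Lambda^{-6}$.

{\em Burning the center.} Let $\sigma_\pm$ be the first time at which one of
the three thirds of $Z_\pm$ is completely empty. From then on, we drive that
third by an independent copy of the seeds and marks. By the strong Markov
property, this does not change the law of the process. We require the
firebreak event for both copies.

Of the original seeds we require that the middle thirds of $Z_\pm$ be open
over $(0,1.1]$ and that $W_0$ be open over $(1.2,2.3]$. This has probability
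$1-o(1)$. To the original marks we apply $(*)$. One mark falls in each middle
third during $[1.1,1.2]$, and one in $W_0$ during $[2.3,2.4]$, each on a site
seeded in the corresponding span. The three independent families satisfy all
requirements with probability at least $c\Lambda^{-18}$.

On this event $\sigma_\pm\le1.2$. Indeed, a fire from outside the flank that
reaches its middle third empties an outer third. If no such fire comes
first, the prescribed mark empties the middle third. Both firebreaks
therefore operate throughout $[1.2,2.4]$. The part $W_0$ loses no tree after
time $1.2$ until its own mark falls, and that fire covers $W$.

In the original time unit, the whole attempt takes at most $C\Lambda^2/r$ and
succeeds from any configuration with probability at least $c\Lambda^{-18}$.
The time $T$ allows $c\Lambda^{21}$ attempts, which proves
Eq.~(\ref{sweep}).

{\em Shifting the history.} We return to the steady state, observed at time
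0, and assume $\Lambda^{80}\le m\le\delta^{-1}\Lambda^{-150}$. We shall move
blocks, together with their recent seeds, from outside a mixed group into it.
This preserves the probability but changes the size of the group. The idea is
related to the perturbation method for lower bounds on fluctuations
\cite{chat}. Put
\[
K=8D,\qquad w=\Big\lfloor\frac m{20KD}\Big\rfloor,\qquad
j_0=\Big\lfloor\frac w{D\Lambda^4}\Big\rfloor,\qquad
\kappa=\Big\lfloor\ln\frac w{\Lambda^2}\Big\rfloor .
\]
Then $j_0\ge1$ and $1\le\kappa\le\Lambda$. A {\em zone} is a string of $w$
blocks. Let $W$ consist, from left to right, of a guard zone, $m+3$ blocks,
zones $A_1,\dots,A_K$, another $m+3$ blocks, zones $B_1,\dots,B_K$, and a
second guard zone. It has at most $3m$ blocks, which we number consecutively.
Write $A=A_1\cup\dots\cup A_K$.

Let $E$ be the event that at time 0 the string $A$ has no gap and its trees
belong to a group of exactly $m$ trees. Let $E_{\rm mix}\subset E$ be the
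event that this group is also mixed. Its envelope lies in $W$, to the left of
$B_1$.

Let $\sigma$ be the first time after $-T$ at which a fire covers $W$. We now
generate lightning by giving each seed an independent exponential delay of
rate $f$. A tree is struck when the delay of its seed has elapsed, unless it
has burnt before. A seed is {\em hot} if it falls in $W$ during
$(\sigma,\sigma+T]$ and its delay is at most $T$. Every strike in $W$ during
$(\sigma,0]$ comes from a hot seed. A {\em grid span} is a time span starting
at $\sigma+i/r$ for some integer $0\le i\le D$.

For each $i\le K$, fix $\lceil\Lambda^2\rceil$ {\em candidates} $(a,b)$. A
candidate uses the blocks $a-1,\dots,a+j_0$ of $A_i$ and the blocks
$b-j_0-1,\dots,b$ of $B_i$. Different candidates use disjoint blocks, and none
uses an outermost block of a zone. A candidate is {\em good} if each of the
pairs of blocks
\begin{equation}
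(b-1,a),\quad(a-1,b-j),\quad(b-j-1,b-j),\quad(b-j-1,b),\qquad1\le j\le j_0,
\label{pairs}
\end{equation}
placed side by side, is open over every grid span of length $\kappa/r$. By
Eq.~(\ref{open}), a candidate fails to be good with probability at most
$4j_0(D+1)(1+2\kappa)e^{-\kappa}\le C/\Lambda\le1/2$, independently of the
others.

Except with probability $\delta^9$, all of the following hold:
\begin{itemize}
\item[(i)] $\sigma\le0$, and there are at most $D$ hot seeds;
\item[(ii)] each of the $2K+2$ zones is closed over every grid span of length
$(\kappa+1)/r$;
\item[(iii)] for each $i$, some candidate is good.
\end{itemize}
For (i) we use Eq.~(\ref{sweep}) and the mean number
$\le3mD^2\delta\le1$ of hot seeds. Each of the $(2K+2)(D+1)$ conditions in
(ii) fails with probability at most $e^{-\Lambda^2/e}$. Condition (iii) fails
with probability at most $K2^{-\Lambda^2}$.

Suppose that a zone is empty at time $t'\ge\sigma$ and is covered at a later
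time $t\le0$. It is then open over $(t',t]$. By (ii), this span lies in no
grid span of length $(\kappa+1)/r$, so it contains a grid span of length
$\kappa/r$. In particular, each zone is covered at most $D$ times during
$(\sigma,0]$.

Call $A_i$ or $B_i$ {\em spoiled} if it contains a hot seed or an end of a
fire of the period $(\sigma,0]$. A fire with an end there was ignited in $W$
or covers a guard zone, so there are at most $3D$ such fires. At most $7D<K$
zones are spoiled. Hence, for some $i$, neither $A_i$ nor $B_i$ is spoiled.
Fix $i$ and a candidate $(a,b)$. Let $E'$ be the event that $E_{\rm mix}$,
(i), and (ii) hold, that $A_i$ and $B_i$ are unspoiled, and that this
candidate is good. Up to probability $\delta^9$, the event $E_{\rm mix}$ is
contained in the union of these $K\lceil\Lambda^2\rceil$ events $E'$.

Let $\Theta$ act on the seeds and delays after time $\sigma$ by shifting those
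of the blocks $a,\dots,b-1$ cyclically one block to the right. Since $\sigma$
is a stopping time and is unaffected, $\Theta$ is an invertible map that
preserves probabilities. The power $\Theta^j$ removes the blocks
$b-j,\dots,b-1$ from $B_i$ and inserts them between the blocks $a-1$ and $a$
of $A_i$.

Take a history in $E'$ and $1\le j\le j_0$. We claim that in the shifted
history every block other than the $j$ transplanted ones has the same
configuration as before, up to translation, at all times in $[\sigma,0]$. The
transplanted blocks are emptied exactly when $A_i$ was originally covered. We
prove this by induction over the fires, starting at time $\sigma$, when $W$ is
empty.

The transplanted blocks have no hot seeds, so the same tree is struck next in
both histories. Since $A_i$ and $B_i$ are unspoiled, the original fire either
burns no tree of such a zone or covers it. A zone is linked to the outside
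only through its outermost blocks, which are unchanged. If the original fire
does not enter a zone, the new fire therefore does not enter it either. If
the original fire covers a zone, then the modified zone has no gap. To see
this, note that a gap would lie in two adjacent blocks. These were either
adjacent in the covered zone, or they form a pair in Eq.~(\ref{pairs}). In the
latter case both have collected seeds since the zone was last covered. This
period contains a grid span of length $\kappa/r$, over which the pair is open.
The new fire thus empties the modified zone and continues exactly as before.
This proves the claim.

The claim has two consequences. First, the shifted history is not in $E$. If
$A$ has no gap in that history, its group contains the $m$ original trees and
at least one tree of the transplanted blocks. The events $\Theta^jE'$,
$0\le j\le j_0$, are therefore pairwise disjoint.

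Second, each of these events implies that some fire of the period $[-T,0]$
has an end in $W$. In the original history the envelope of the group was
covered at time $\sigma$, and the group is mixed at time 0. Some later fire
therefore has an end within distance $r$ of the envelope. This end is not in
$A_i$ or $B_i$, and it is preserved, up to translation within $W$, in the
shifted history. It follows that
\[
(j_0+1)P(E')\le2f\rho|W|T\le18\,\delta\Lambda mD .
\]
Since $m/j_0\le CD^3\Lambda^4$, summing over $i$ and the candidates gives
$P(E_{\rm mix})\le C\delta D^5\Lambda^7$.

A hull of at least $2|A|$ sites contains at least $|A|$ translates of $A$. By
translation invariance, mixed groups of $m$ trees with such a hull number at
most $P(E_{\rm mix})/|A|$ per site, where $|A|\ge rm/(40D)$. A shorter hull
requires $m$ trees on $2|A|$ consecutive sites. If these sites were covered
during $[-T,0]$, the number of their trees is bounded by a Poisson variable
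of mean $2|A|T\le m/10$. By Eq.~(\ref{sweep}), short hulls thus contribute at
most $\delta^{10}+e^{-m}$ per site. Altogether
$\nu_{\rm mix}(m)\le C\delta D^6\Lambda^7/(rm)$. This proves Eq.~(\ref{mix})
and completes the proof of Eq.~(\ref{main}).

\section{Nonuniversality of the forest clusters}
\label{s6}

Fix $k\ge1$ and $0<\varepsilon<1$, and let $f\to0$. We show that, uniformly
in the stated ranges,
\begin{align}
\frac{(s+1)(s+2)\,n(s)}{1-\rho}&=1+o(1)
&&\text{for }s\le f^{-(1-\varepsilon)/r}, \label{below}\\
\frac{(s+1)(s+2)\,n(s)}{1-\rho}&\le1-\frac{\varepsilon^2}{16}
&&\text{for }f^{-(1+\varepsilon)/r}\le s\le\delta^{-1}\Lambda^{-150}.
\label{above}
\end{align}

Call a forest cluster pure if its sites and the two adjacent sites have a
common age, and mixed otherwise. The argument of Eq.~(\ref{total}), with
$2\Lambda$ in place of $2t_*$, bounds the number of mixed clusters by
$9f\Lambda$ per site. For $s\ge\Lambda^{80}$ we apply the shift argument with
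$m=s$. The event $E$ is now that $A$ is fully occupied and lies in a cluster
of exactly $s$ trees. A shift either leaves an empty site in $A$ or lengthens
the cluster by $jr$ trees, so it again destroys $E$. Moreover $s\ge2|A|$. Mixed
clusters thus contribute $O(f\Lambda^{146}/s)$ to $n(s)$, which is
$o(J/s^2)$ in both ranges.

Pure clusters contribute
\[
\int_0^\infty g_{s+2}(t)\,q^2u^s\,dt
=\frac{[1+O(f)]\,\overline{g}}{(s+1)(s+2)} ,
\]
where $\overline g$ is the average of $g_{s+2}$ with respect to the normalized
weight $(s+1)(s+2)\,q(1-q)^s\,dq$. This weight gives mass at most
$(s+2)^2y^2$ to $q<y$ and at most $2/(sy)$ to $q>y$. In the first range it is
therefore concentrated on $q\ge f^{(1-\varepsilon/2)/r}$. There
Eq.~(\ref{g}) gives $g_{s+2}=[1-o(1)]J$. Since $J/(1-\rho)\to1$, we obtain
Eq.~(\ref{below}).

In the second range the weight is concentrated on ages above
$t_3=(1+\varepsilon/2)t_*$, so $\overline g\le g_1(t_3)+o(J)$. Write
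$g_1(t_3)=yJ$. The difference $J-g_1(t_3)$ is the rate at which scars reach a
site whose age is at most $t_3$. It is at least the burning rate of the trees
on sites with ages in $(t_1,t_3]$. These trees have density
$\rho'\ge[1-o(1)]\,yJ\varepsilon t_*/2$, so Eq.~(\ref{cs}) gives
\[
1-y\ge[1-o(1)]\,y^2\varepsilon^2Jt_*/4 .
\]
By Eqs.~(\ref{density}) and (\ref{J}), $Jt_*\ge0.38$ for small $f$. Hence
$1-y\ge y^2\varepsilon^2/12$, which forces $y\le1-\varepsilon^2/15$. This
proves Eq.~(\ref{above}).

Equation~(\ref{old}) therefore holds up to $s=f^{-1/(k+1)+o(1)}$ and fails
beyond, whereas Ref.~\cite{dcs2} predicted the range $s<s_{\max}$ for every
$k$. The reason is that large fires occur while the forest still contains
many small holes. Equation~(\ref{above}) concerns the amplitude and does not
exclude a decay with exponent 2 at larger sizes.

\section{Conclusion}
\label{s7}

We have obtained the size distribution of fires in closed form for every jump
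range, with an error bound that is uniform in the range and holds size by
size almost up to the cutoff. For fixed $k$, the exponent 1 of the fire sizes
and the exponent 1 of their cutoff are universal. The correction to scaling,
the coefficient in the density law, and the range of the cluster-size law all
depend on $k$. When $k$ becomes comparable to $\ln(p/f)$, the critical density
drops below 1, and for still larger $k$ the fires follow the law $(\ln m)/m$.

The power of the logarithm in Eq.~(\ref{main}) is far from optimal, so the
error bound is of asymptotic rather than numerical use. We have not determined
the shape of the cutoff function, nor whether the ratio in
Eq.~(\ref{density}) has a limit. The independence of the sites given their
ages uses no property of the ring and holds on any finite graph. It may
therefore also be useful in higher dimensions.

\begin{thebibliography}{99}
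\bibitem{btw} P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. {\bf 59},
381 (1987).
\bibitem{ds} B. Drossel and F. Schwabl, Phys. Rev. Lett. {\bf 69}, 1629
(1992).
\bibitem{dcs1} B. Drossel, S. Clar, and F. Schwabl, Phys. Rev. Lett.
{\bf 71}, 3739 (1993).
\bibitem{dcs2} B. Drossel, S. Clar, and F. Schwabl, Z. Naturforsch. A
{\bf 49}, 856 (1994), arXiv:cond-mat/9408046.
\bibitem{bj} J. van den Berg and A. A. J\'arai, Commun. Math. Phys.
{\bf 253}, 633 (2005).
\bibitem{bp} R. Brouwer and J. Pennanen, Electron. J. Probab. {\bf 11}, 1133
(2006).
\bibitem{bf1} X. Bressaud and N. Fournier, Ann. Probab. {\bf 38}, 1783
(2010).
\bibitem{bf2} X. Bressaud and N. Fournier, {\em One-dimensional general
forest fire processes}, arXiv:1101.0480.
\bibitem{cmv} F. Comets, M. Menshikov, and S. Volkov, {\em Generalizations of
forest fires with ignition at the origin}, arXiv:1910.00212.
\bibitem{hkr} L. H\'ebert-Dufresne, A. Kumar, and S. Redner, {\em
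Intermittency in wind-driven fires}, arXiv:2609.22541.
\bibitem{cry} E. Crane, B. R\'ath, and D. Yeo, {\em Age evolution in the mean
field forest fire model via multitype branching processes},
arXiv:1811.07981.
\bibitem{chat} S. Chatterjee, Ann. Probab. {\bf 47}, 2140 (2019).
\end{thebibliography}
\end{document}
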